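\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\PGF}{\mathcal{PGF}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\TA}{(T\downarrow\A)}
\newcommand{\pXY}{\langle\p(\X,\Y)\rangle}
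\newcommand{\BXY}{\mathfrak{B}^{\X}_{\Y}}
\newcommand{\wh}{\widehat}
\newcommand{\ob}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newcommand{\tri}[3]{\left(\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title[Special precovering classes without exactness]{Special precovering classes in comma categories without exactness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T:\B\to\A$ be a right exact functor between abelian categories. Hu and Zhu showed that special precovering classes in $\A$ and $\B$ induce one in the comma category $\TA$, provided that $T$ satisfies an exactness condition. We remove this condition, prove converses which ask nothing further of $T$, and glue complete cotorsion pairs along arbitrary recollements. For Gorenstein projective modules over a triangular matrix ring, we remove all homological conditions on the bimodule when the ring has fewer than $\aleph_\omega$ elements, and also for some arbitrarily large rings. This rests on a theorem of ZFC: over any ring of cardinality less than $\aleph_\omega$, the Gorenstein projective modules are projectively coresolved Gorenstein flat, and hence form a special precovering class. For the first of these two conclusions the bound $\aleph_\omega$ is optimal.
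\end{abstract}

\maketitle

\section{Introduction}

A right exact functor $T:\B\to\A$ between abelian categories determines the \emph{comma category} $\TA$ (see \cite{FGR}). Its objects are the triples $\ob AB_\varphi$ with $\varphi:TB\to A$, and its morphisms are the pairs $\ob ab$ with $a\varphi=\varphi'T(b)$. It is abelian, and exactness is tested componentwise. The basic example is the category of left modules over a triangular matrix ring $\Lambda=\tri RMS$, where $T=M\otimes_S-$.

Special precovers go back to Salce's work on cotorsion pairs \cite{Sa}. Hu and Zhu \cite[Theorem 1.1]{HZ} proved two results about them in $\TA$, for $\A$ and $\B$ with enough projective and injective objects. The first assumes that $T$ is \emph{$\Y$-exact}, that is, exact on the short exact sequences ending in $\Y$. It says that special precovering classes $\X\subseteq\A$ and $\Y\subseteq\B$ induce a special precovering class $\pXY$. The converse is proved for extension-closed classes under the further assumption $T(\Y\cap\Y^\perp)\subseteq\X^\perp$. The second result assumes that $T$ is \emph{compatible}, which for $M\otimes_S-$ holds if $\operatorname{pd}{}_RM$ and $\operatorname{fd}M_S$ are finite. It says that the Gorenstein projective objects are special precovering in $\TA$ exactly when they are so in $\A$ and $\B$.

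For cotorsion pairs of modules generated by sets, completeness follows from \cite{ET}. Otherwise, the gluing theorems known to us all restrict the gluing functor; see \cite{Mao}, \cite[Proposition 5.10]{ZCR} and, for recollements, the recent theorem of Yang and Qin \cite[Theorem 1.2]{YQ}.

Our aim is to dispense with the conditions on $T$. There are two difficulties. First, without $\Y$-exactness the right orthogonal of $\pXY$ is no longer computed componentwise. We therefore build special precovers directly, and for the converse we prove a criterion that turns precovers into special ones. Second, without compatibility the description of Gorenstein projective $\Lambda$-modules in \cite{HZ} is lost. We replace it by a study of complexes of projective modules, using exact functors that generalize $G\mapsto G^{\mathbb N}/G^{(\mathbb N)}$.

We fix some notation. Classes of objects contain $0$ and are closed under isomorphisms, and $\cL^\perp$, ${}^\perp\cL$ are the $\Ext^1$-orthogonals of a class $\cL$. An \emph{$\cL$-precover} of $D$ is a morphism $L\to D$ with $L\in\cL$ through which every morphism from $\cL$ to $D$ factors. An epimorphism $L\to D$ with $L\in\cL$ and kernel in $\cL^\perp$ is a precover, and is called \emph{special}. The class $\cL$ is \emph{special precovering} if every object has a special $\cL$-precover. It has \emph{enough Ext-injectives} if every $L\in\cL$ occurs in an exact sequence $0\to L\to W\to L'\to0$ with $W\in\cL\cap\cL^\perp$ and $L'\in\cL$. As in \cite{HZ}, we put $\p(A,B)=\ob{A\oplus TB}{B}$, with the inclusion as structure map. The class $\pXY$ consists of the extensions of two objects of the form $\p(X,Y)$ with $X\in\X$, $Y\in\Y$.

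Modules are left modules unless we say otherwise. An exact complex $P$ of projective $R$-modules is \emph{totally acyclic} if $\Hom_R(P,R^{(I)})$ is exact for all sets $I$. The cycles of such complexes form the class $\GP(R)$ of \emph{Gorenstein projective} modules. If we require instead that $J\otimes_RP$ be exact for all injective right modules $J$, we get the class $\PGF(R)$ of \emph{projectively coresolved Gorenstein flat} modules \cite{SS}.

\begin{thm}\label{main}
\begin{enumerate}
\item Let $T:\B\to\A$ be any right exact functor. If $\A$ has enough injective objects and $\X$, $\Y$ are special precovering, then $\pXY$ is special precovering in $\TA$.

Conversely, let $\pXY$ be special precovering, with $\X$ and $\Y$ closed under extensions and direct summands. Suppose either that $\A$ and $\B$ are length categories, or that they have countable coproducts and $\X$, $\Y$ have enough Ext-injectives. Then $\X$ and $\Y$ are special precovering.

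\item Let $\Lambda=\tri RMS$ with $|R|<\aleph_\omega$. The classes $\GP(R)$, $\GP(S)$ and $\GP(\Lambda)$ are all special precovering in each of the following cases:
\begin{enumerate}
\item $|S|<\aleph_\omega$ and $|M|<\aleph_\omega$;
\item every injective right $S$-module has finite flat dimension (for instance, $S$ is Gorenstein), and $M$ is arbitrary;
\item $\operatorname{pd}{}_RM<\infty$ and $\GP(S)=\PGF(S)$.
\end{enumerate}
\end{enumerate}
\end{thm}

It is asserted in \cite{HZ} that $\Y$-exactness cannot be omitted. Remark \ref{rem:HZ} locates the error in the example given there. For module categories, the condition on Ext-injectives in (1) is also necessary (Corollary \ref{cor:modules}). Without any additional hypothesis the converse is false (Example \ref{exa:converse}).

As far as we know, it is open in ZFC whether $\GP(R)$ is special precovering for every ring. It is so if $R$ is right coherent and flat modules have finite projective dimension \cite{EIO}, if projective modules have bounded strongly FP-injective dimension \cite{Be}, or if they are all $\lambda$-pure-injective for some regular $\lambda$ \cite{CS}. It holds for all rings under large cardinal axioms \cite{Cox,CS}. It also holds whenever $\GP(R)=\PGF(R)$, by \cite{SS}. However, C.~Zhang \cite{Z1,Z2} has recently constructed Gorenstein projective modules which are not Gorenstein flat. In the positive direction, Dai and X.~Zhang \cite{DZ} show that $\aleph_1$-generated strongly Gorenstein projective modules are Gorenstein flat. The following result, which underlies Theorem \ref{main}(2), needs no coherence, no homological finiteness and no bound on the size of the modules.

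\begin{thm}\label{small}
If $R$ is a ring with $|R|<\aleph_\omega$, then $\GP(R)=\PGF(R)$. Consequently, all Gorenstein projective $R$-modules are Gorenstein flat, and $\GP(R)$ is special precovering.
\end{thm}

The equality can fail when $|R|=\aleph_\omega$ (Example \ref{exa:sharp}). We do not remove compatibility from the second result of Hu and Zhu for all rings. By Remark \ref{rem:open}, doing so is equivalent to solving the open problem above affirmatively.

Section 2 contains the facts about $\p$ and about precovers that we need. In Section 3 we prove Theorem \ref{main}(1) and treat recollements. In Section 4 we prove Theorems \ref{small} and \ref{main}(2).

\section{The functor $\p$ and precovers}

In this section $T:\B\to\A$ is an arbitrary right exact functor. Let $\BXY$ be the class of objects $\ob AB_\varphi$ with $B\in\Y$, $\varphi$ monic and $\coker\varphi\in\X$. For such an object there is an exact sequence
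\[
0\to\p(0,B)\to\ob AB_\varphi\to\p(\coker\varphi,0)\to0,
\]
so $\BXY\subseteq\pXY$. If $\X$ and $\Y$ are closed under extensions, the Snake Lemma gives equality \cite[Proposition 2.5]{HZ}. We also have $\p(X,Y)=\p(X,0)\oplus\p(0,Y)$, and there are natural isomorphisms
\begin{equation}\label{adj}
\Hom\big(\p(X,0),\ob AB\big)\cong\Hom(X,A),\qquad
\Hom\big(\p(0,Y),\ob AB\big)\cong\Hom(Y,B).
\end{equation}

The next lemma is the half of \cite[Proposition 2.10]{HZ} that does not depend on $\Y$-exactness.

\begin{lem}\label{lem:split}
An epimorphism onto $\p(X,0)$ splits if its component in $\A$ splits. An epimorphism onto $\p(0,Y)$ splits if its component in $\B$ splits. In particular, $\ob KV_\psi\in\pXY^\perp$ whenever $K\in\X^\perp$ and $V\in\Y^\perp$.
\end{lem}

\begin{proof}
By \eqref{adj}, a section of the component gives a section in $\TA$. The last assertion follows, since the left orthogonal of an object is closed under extensions.
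\end{proof}

\begin{lem}\label{lem:descent}
Let $\X$ and $\Y$ be closed under extensions, and let $\pXY$ be special precovering. Then every object of $\A$ has an epic $\X$-precover, and every object of $\B$ has an epic $\Y$-precover.
\end{lem}

\begin{proof}
Here $\pXY=\BXY$. Take a special precover $\ob a0:\ob EY_\varphi\to\ob A0$. Since $a\varphi=0$, the morphism $a$ induces an epimorphism $\coker\varphi\to A$, and $\coker\varphi\in\X$. By \eqref{adj}, every morphism from $\X$ to $A$ factors through $a$, hence through this epimorphism. Likewise, if $\ob EY\to\ob0B$ is a special precover, then $Y\to B$ is an epic $\Y$-precover by \eqref{adj}.
\end{proof}

The usual way from precovers to special precovers is Wakamatsu's lemma, which requires covers. Case (2) below does without them. Its first step is a construction from ideal approximation theory \cite{FGHT}, and its third step is an Eilenberg swindle.

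\begin{prop}\label{prop:criterion}
Let $\cL$ be a class in an abelian category $\D$, closed under extensions and direct summands, such that every object has an epic $\cL$-precover. Then $\cL$ is special precovering in each of the following cases:
\begin{enumerate}
\item $\D$ is a length category;
\item $\D$ has countable coproducts and $\cL$ has enough Ext-injectives.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose an epic precover $f:L\to D$ with $L$ of least length. By Fitting's lemma, every endomorphism $\theta$ with $f\theta=f$ is invertible. Thus $f$ is a cover, and $\ker f\in\cL^\perp$ by Wakamatsu's lemma (see \cite{GT}).

(2) Put $\W=\cL\cap\cL^\perp$. Call a morphism $h$ \emph{null} if $\Ext^1(L',h)=0$ for all $L'\in\cL$. The null morphisms form an ideal, which contains the morphisms factoring through $\W$. Conversely, a null morphism with domain $L\in\cL$ factors through $\W$. Indeed, it annihilates the class of a sequence $0\to L\to W\to L'\to0$ with $W\in\W$ and $L'\in\cL$, and so it extends to $W$.

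For $D\in\D$, let $H_D$ be the contravariant functor on $\cL$ given by $\Hom(-,D)$ modulo null morphisms. By Yoneda's lemma, for $L\in\cL$ each natural transformation $H_L\to H_D$ has the form $H_f$ with $f:L\to D$.

\emph{Step 1. For an epic precover $f:L\to D$ with kernel $K$, there is $\theta:L\to L$ such that $f\theta=f$ and $\theta|_K:K\to K$ is null.}

Embed $L$, and hence $K$, in some $W\in\W$. Pull back $0\to K\to W\to W/K\to0$ along a precover $L_1\to W/K$ to obtain
\[
\varepsilon:\quad 0\to K\xrightarrow{t}E\to L_1\to0 .
\]
Let $L'\in\cL$. As $\Ext^1(L',W)=0$, every element of $\Ext^1(L',K)$ comes from a morphism $L'\to W/K$, and is therefore a pullback of $\varepsilon$. Since $t_*\varepsilon=0$, the morphism $t$ is null. The pushout $L^+$ of $t$ and $K\to L$ lies in exact sequences
\[
0\to L\xrightarrow{\iota}L^+\to L_1\to0,\qquad 0\to E\to L^+\xrightarrow{f^+}D\to0,
\]
with $f^+\iota=f$. Thus $L^+\in\cL$, and $f^+=fs$ for some $s:L^+\to L$. Put $\theta=s\iota$. Then $f\theta=f$, and $\theta|_K$ factors through $t$ because $s$ maps $E$ into $K$.

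\emph{Step 2. For such an $f$, the epimorphism $H_f:H_L\to H_D$ splits.}

Let $g:L'\to L$ with $L'\in\cL$ and $fg$ null. Since $fg$ factors through $\W$ and $f$ is a precover, we have $fg=fg'$ for some $g'$ factoring through $\W$. Then $g-g'$ factors through $K$, so $\theta g=\theta(g-g')+\theta g'$ is null. Hence $H_\theta$ vanishes on $\ker H_f$, and it induces a section of $H_f$.

\emph{Step 3. Every object $D$ has an epic precover $f$ with $H_f$ invertible.}

By Step 2, $H_{D^{(\mathbb N)}}$ is a direct summand of some $H_L$ with $L\in\cL$. From $D^{(\mathbb N)}\cong D\oplus D^{(\mathbb N)}$ we get $H_L\cong H_D\oplus H_L$. So there are $a,b:L\to L$ with $1-ba$ null and $\coker H_a\cong H_D$. Write $1-ba=vu$ with $u:L\to W$ and $W\in\W$. Then $\ob au:L\to L\oplus W$ is a split monomorphism, so its cokernel $L_0$ lies in $\cL$. As $H_W=0$, we have $H_{L_0}\cong\coker H_a\cong H_D$. Let $f_0:L_0\to D$ induce this isomorphism.

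Any epic precover of $D$ is now the sum of a morphism factoring through $f_0$ and one factoring through some $w:W'\to D$ with $W'\in\W$. Hence $f=(f_0,w):L_0\oplus W'\to D$ is an epic precover, and $H_f$ is invertible.

\emph{Step 4. A precover $f:L\to D$ as in Step 3 is special.}

Take $K$ and $\theta$ as in Step 1. Since $f(1-\theta)=0$ and $H_f$ is invertible, $1-\theta$ is null. For $L'\in\cL$, the map $\Ext^1(L',K)\to\Ext^1(L',L)$ is injective because $f$ is a precover. So $1_K-\theta|_K$ is null. Therefore $1_K$ is null, which means that $K\in\cL^\perp$.
\end{proof}

\section{Gluing special precovers and the proof of Theorem \ref{main}(1)}

The argument of \cite{HZ} constructs special preenvelopes first, and for this $T$ has to preserve certain monomorphisms. We construct precovers instead, and make the structure map monic by enlarging the component in $\A$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
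Assume that $\X$ and $\Y$ are special precovering, and let $\ob AB_\varphi$ be given. Choose a special $\Y$-precover $\pi:Y\to B$ with kernel $V$, and a monomorphism $\sigma:TY\to I$ with $I$ injective. Then
\[
\tau=\ob{\varphi T(\pi)}{\sigma}:TY\to A\oplus I
\]
is monic. Choose a special $\X$-precover $X\to\coker\tau$ with kernel $U$, and let $E$ be its pullback along $A\oplus I\to\coker\tau$. We obtain exact sequences
\[
0\to TY\xrightarrow{\psi}E\to X\to0,\qquad 0\to U\to E\xrightarrow{q}A\oplus I\to0,
\]
with $q\psi=\tau$. The first shows that $\ob EY_\psi\in\BXY\subseteq\pXY$.

Let $a:E\to A$ be the first component of $q$. Then $a\psi=\varphi T(\pi)$, so $\ob a\pi:\ob EY_\psi\to\ob AB_\varphi$ is an epimorphism in $\TA$. Its kernel is $\ob KV$, where $K=q^{-1}(I)$ lies in an exact sequence $0\to U\to K\to I\to0$. Hence $K\in\X^\perp$, and $\ob a\pi$ is a special precover by Lemma \ref{lem:split}.

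The converse follows from Lemma \ref{lem:descent} and Proposition \ref{prop:criterion}.
\end{proof}

\begin{cor}\label{cor:modules}
Let $\Lambda=\tri RMS$ be any triangular matrix ring.
\begin{enumerate}
\item Let $\X$ and $\Y$ be classes of $R$-modules and of $S$-modules, closed under extensions and direct summands. They are both special precovering if and only if they both have enough Ext-injectives and $\pXY$ is special precovering.
\item The class $\langle\p(\GP(R),\GP(S))\rangle$ is special precovering if and only if $\GP(R)$ and $\GP(S)$ are.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), it remains to see that an extension-closed special precovering class $\X$ has enough Ext-injectives. Embed $X\in\X$ in an injective module $I$, and pull back a special precover of $I/X$ to $I$. This gives $0\to X\to W\to X'\to0$ with $X'\in\X$ and $W\in\X\cap\X^\perp$.

For (2), the Gorenstein projective modules are closed under extensions and direct summands \cite[Theorem 2.5]{Ho}, and the projective modules provide enough Ext-injectives.
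\end{proof}

If $M\otimes_S-$ is compatible, the class in (2) is $\GP(\Lambda)$ by \cite[Proposition 4.7]{HZ}. So (2) contains \cite[Corollary 1.2]{HZ}.

\begin{rem}\label{rem:HZ}
The example in \cite[Remark 3.10]{HZ} concerns the algebra with quiver $3\to2\to1$ and zero composite, where $\pXY$ has the indecomposables $P(1)$, $P(2)$, $P(3)$ and $S(3)$. It is claimed that $S(2)$ has no special precover. But $\Ext^1(S(3),S(1))=0$, since there is no arrow from $3$ to $1$. Thus $S(1)$ belongs to $\pXY^\perp$, although it is missing from the list given there. The sequence $0\to S(1)\to P(2)\to S(2)\to0$ is a special precover.
\end{rem}

\begin{exa}\label{exa:converse}
Let $\A=\X$ be the category of abelian groups, $\B$ the category of finitely generated ones, and $T=\QZ\otimes-$. Let $\Y$ consist of the $Y\in\B$ whose torsion subgroup $tY$ is a $2$-group. It is closed under extensions and direct summands. The groups in $\Y^\perp$ are $2$-divisible, hence finite of odd order. So $\ZZ/3$ has no special $\Y$-precover.

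Nevertheless $\pXY$ is special precovering. Given $\ob AB_\varphi$, write $B=Y_0\oplus B'$ with $Y_0\in\Y$ and $B'$ of odd order. A free presentation of $B'$ gives $0\to V\to Y\xrightarrow{\pi}B\to0$ with $Y\in\Y$, $V$ free and $\ker(TV\to TY)\cong B'$. With the structure map $\ob{\varphi T(\pi)}{1}$, the object $\ob{A\oplus TY}{Y}$ lies in $\BXY$. It maps onto $\ob AB_\varphi$ with kernel $Z=\ob{TY}{V}$.

As $TY$ is divisible, Lemma \ref{lem:split} gives $\Ext^1(\p(X,0),Z)=0$ for all $X$. Now consider an extension $0\to Z\to\ob{A'}{E}\to\p(0,Y')\to0$ with $Y'\in\Y$. The kernel of $TV\to TE$ is contained in that of $TV\to TY$, so it has odd order. It is also a quotient of the $2$-group $\Tor_1(\QZ,Y')=tY'$, so it is zero. Therefore $tE\to tY'$ is an isomorphism, and $E\to Y'$ splits. By Lemma \ref{lem:split} the extension splits. Hence $Z\in\pXY^\perp$.
\end{exa}

The gluing also works for a \emph{recollement} of abelian categories. This consists of exact functors $\A\xrightarrow{i_*}\C\xrightarrow{j^*}\B$ with adjoints $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$, where $i_*$, $j_!$, $j_*$ are fully faithful and $\operatorname{Im}i_*=\operatorname{Ker}j^*$. The proof below uses Salce's pushout \cite{Sa}, and then composes two approximations, as in the intersection theorem of Wang and Zhu \cite{WZ}.

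\begin{prop}\label{prop:recollement}
Consider a recollement in which $\C$ has enough projective and injective objects. Let $(\X,\U)$ and $(\Y,\V)$ be complete cotorsion pairs in $\A$ and $\B$, and put $\mathcal G={}^\perp(i_*\U\cup j_*\V)$. Then the cotorsion pair $(\mathcal G,\mathcal G^\perp)$ is complete.
\end{prop}

\begin{proof}
Let $(F,G,\W)$ be either $(i^*,i_*,\U)$ or $(j^*,j_*,\V)$, and identify $FG$ with the identity. We claim that every $Z\in\C$ occurs in an exact sequence $0\to GW\to Z'\to Z\to0$ with $W\in\W$ and $Z'\in{}^\perp(G\W)$.

Choose $0\to N\to P\to Z\to0$ with $P$ projective. Choose a monomorphism $u:FN\to W$ with $W\in\W$ and $\coker u\in{}^\perp\W$, and let $g:N\to GW$ be its adjoint. For $W'\in\W$, the map $\Hom(u,W')$ is surjective and $\Ext^1(u,W')$ is injective. By adjunction, $\Hom(g,GW')$ is surjective.

The map $\Ext^1(g,GW')$ is injective as well. Indeed, let $0\to GW'\to E\to GW\to0$ be an extension such that $g$ lifts to $E$. The sequence $0\to W'\to FE\to W\to0$ is exact, because $j^*$ is exact and $\operatorname{Im}i_*$ is closed under extensions. Since $u$ lifts to $FE$, this sequence splits. The adjoint of a retraction $FE\to W'$ is a retraction $E\to GW'$.

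Let $Z'$ be the pushout of $N\to P$ and $g$. Applying $\Hom(-,GW')$ to $0\to N\to P\oplus GW\to Z'\to0$ gives $\Ext^1(Z',GW')=0$, which proves the claim.

Using the claim twice, we obtain exact sequences
\[
0\to j_*V\to Z'\to Z\to0,\qquad 0\to i_*U\to Z''\to Z'\to0,
\]
with $V\in\V$, $U\in\U$, $Z'\in{}^\perp(j_*\V)$ and $Z''\in{}^\perp(i_*\U)$. Every extension $0\to j_*V'\to E\to i_*U\to0$ splits, by the adjoint of the isomorphism $j^*E\cong V'$. Hence $Z''\in\mathcal G$. The kernel of $Z''\to Z$ is an extension of $j_*V$ by $i_*U$, so it lies in $\mathcal G^\perp$. Thus $\mathcal G$ is special precovering, and completeness follows from Salce's lemma.
\end{proof}

\begin{rem}
If $R^1j_*$ vanishes on $\V$, then $\mathcal G$ consists of the $Z$ with $i^*Z\in\X$, $j^*Z\in\Y$ and $L_1i^*(Z)=0$ \cite[Lemma 3.2]{YQ}. In \cite[Theorem 1.2]{YQ}, completeness is proved under three further assumptions: both pairs are hereditary, $L_1j_!$ vanishes on $\Y$, and $j_!j^*P\to P$ is monic for all projective $P$. By Proposition \ref{prop:recollement}, completeness needs none of them.
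\end{rem}

\section{Gorenstein projective modules and the proof of Theorem \ref{main}(2)}

We shall use the following result of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek.

\begin{lem}[{\cite[Theorems 4.4 and 4.9]{SS}}]\label{lem:SS}
For every ring $R$ we have $\PGF(R)\subseteq\GP(R)$, and $(\PGF(R),\PGF(R)^\perp)$ is a complete hereditary cotorsion pair.
\end{lem}

Our task is thus to pass from exactness of Hom complexes to exactness of tensor products. For countable rings this can be done with the reduced power $G^{\mathbb N}/G^{(\mathbb N)}$, whose compactness properties are classical (see \cite{JL}). For larger rings we need a substitute which is still built from direct sums of copies of $G$ by limits and cokernels. Its construction is suggested by the behavior of derived limits over directed sets of size $\aleph_n$ \cite{Mi,GJ}, but the proof does not use that theory.

Let $F$ be an exact additive endofunctor of the category of abelian groups. For $H\subseteq G$ we regard $F(H)$ as a subgroup of $F(G)$, and we call the sets $x+F(H)$ \emph{$F$-cosets}. Every nonempty fibre of a map $F(h)$ is an $F$-coset. If $E$ is an $R$-module, then so is $F(E)$, by functoriality.

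\begin{df}
Let $\kappa$ be an infinite cardinal. We call such a functor $F$ \emph{$\kappa$-good} if it has the following properties.
\begin{enumerate}
\item[(F1)] Each element of $F(G)$ lies in $F(H)$ for a subgroup $H$ with fewer than $\kappa$ generators.
\item[(F2)] A family of fewer than $\kappa$ $F$-cosets in $F(G)$ has a common element if each finite subfamily does.
\item[(F3)] If $(G_j)$ is a nonempty family of fewer than $\kappa$ subgroups of $G$ whose finite intersections are nonzero, then $\bigcap_jF(G_j)\neq0$.
\item[(F4)] Let $P$ be a complex of projective modules over a ring $R$, and $E$ an $R$-module. If $\Hom_R(P,E^{(I)})$ is exact for all sets $I$, then $\Hom_R(P,F(E))$ is exact.
\end{enumerate}
\end{df}

\begin{prop}\label{prop:good}
For each integer $n\geq0$ there is an $\aleph_n$-good functor.
\end{prop}

\begin{proof}
The identity functor is $\aleph_0$-good. Given a $\kappa$-good functor $F$ with $\kappa$ regular, we construct a $\kappa^+$-good functor $F'$.

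\emph{Construction.} Put $\wh G=F(G^{(\kappa)})$, an exact functor of $G$. For $J\subseteq\kappa$, the projection onto the coordinates in $J$ induces an idempotent $e_J$ on $\wh G$. It preserves $\wh H$ for every $H\subseteq G$. We have $e_Je_{J'}=e_{J\cap J'}$, and $e_J+e_{J'}=e_{J\cup J'}$ for disjoint $J$, $J'$. Write $e_\alpha=e_{[0,\alpha)}$ and $e_{\geq\alpha}=1-e_\alpha$. By (F1) and regularity, $\wh G=\bigcup_{\alpha<\kappa}e_\alpha\wh G$. Let
\[
L(G)=\big\{(y_\alpha)_{\alpha<\kappa}\in\wh G^{\,\kappa}: e_\beta y_\alpha=y_\beta\text{ for all }\beta\leq\alpha\big\}=\varprojlim_{\alpha<\kappa}e_\alpha\wh G .
\]
The map $x\mapsto(e_\alpha x)_\alpha$ identifies $\wh G$ with the eventually constant sequences in $L(G)$. Define
\[
F'(G)=L(G)/\wh G .
\]
For $H\subseteq G$ and $y\in L(G)$, the decomposition $y_\alpha=e_\alpha y_\gamma+e_{\geq\gamma}y_\alpha$ shows that
\begin{equation}\label{tail}
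y\in L(H)+\wh G\iff\text{there is $\gamma<\kappa$ with $e_{\geq\gamma}y_\alpha\in\wh H$ for all $\alpha$.}
\end{equation}

\emph{Patching.} For each $\alpha<\kappa$, let $C_\alpha\subseteq e_\alpha\wh G$ be a nonempty intersection of fewer than $\kappa$ $F$-cosets of $\wh G$. Suppose that
\begin{equation}\label{patch}
C_\beta+e_{[\beta,\alpha)}C_\alpha\subseteq C_\alpha\qquad(\beta<\alpha).
\end{equation}
We claim that there is $y\in L(G)$ with $y_\alpha\in C_\alpha$ for all $\alpha$. Suppose that compatible $y_\beta$ have been chosen for $\beta<\alpha$, and pick $w\in C_\alpha$. For $\beta<\alpha$, the element $x=y_\beta+e_{[\beta,\alpha)}w$ lies in $C_\alpha$ and satisfies $e_{\beta'}x=y_{\beta'}$ for all $\beta'\leq\beta$. By (F2), some $y_\alpha\in C_\alpha$ satisfies $e_\beta y_\alpha=y_\beta$ for all $\beta<\alpha$. This proves the claim.

\emph{Exactness.} The additive functor $L$ is left exact. Given $z\in L(G/H)$, let $C_\alpha$ be the set of preimages of $z_\alpha$ in $e_\alpha\wh G$. These sets are $F$-cosets and satisfy \eqref{patch}, so $z$ lifts to $L(G)$. Thus $L$ is exact, and so is $F'$ by the $3\times3$ lemma.

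\emph{Property} (F1). Let $y\in L(G)$. Each $y_\alpha$ lies in $\wh{H_\alpha}$ for a subgroup $H_\alpha\subseteq G$ with fewer than $\kappa$ generators. Then $y\in L(H)$, where $H=\sum_\alpha H_\alpha$ has at most $\kappa$ generators.

\emph{Property} (F2). Let $x^j\in L(G)$ and $G_j\subseteq G$, for $j<\kappa$, define $F'$-cosets any finitely many of which meet. By \eqref{tail}, for each nonempty finite $s\subseteq\kappa$ there are $z^s\in L(G)$ and $\gamma_s<\kappa$ with
\[
e_{\geq\gamma_s}(z^s_\alpha-x^j_\alpha)\in\wh{G_j}\qquad(j\in s,\ \alpha<\kappa).
\]
By regularity there is a strictly increasing function $\gamma:\kappa\to\kappa$ with $\gamma(\max s)\geq\gamma_s$ for all $s$. Put
\[
C_\alpha=\big\{w\in e_\alpha\wh G: e_{\geq\gamma(j)}(w-x^j_\alpha)\in\wh{G_j}\text{ for all }j<\kappa\big\}.
\]
The conditions with $\gamma(j)\geq\alpha$ hold automatically. The others define fewer than $\kappa$ $F$-cosets. Consider finitely many of them, with indices $j_1<\dots<j_m$. Put $s_r=\{j_1,\dots,j_r\}$, and let $J_r=[\gamma(j_r),\gamma(j_{r+1}))$ for $r<m$ and $J_m=[\gamma(j_m),\alpha)$. The element $w=\sum_re_{J_r}z^{s_r}_\alpha$ of $e_\alpha\wh G$ satisfies
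\[
e_{\geq\gamma(j_t)}(w-x^{j_t}_\alpha)=\sum_{r\geq t}e_{J_r}(z^{s_r}_\alpha-x^{j_t}_\alpha)\in\wh{G_{j_t}}\qquad(1\leq t\leq m).
\]
So $C_\alpha\neq\emptyset$, by (F2) for $F$. Condition \eqref{patch} follows from the identity
\[
w'+e_{[\beta,\alpha)}w-x^j_\alpha=(w'-x^j_\beta)+e_{[\beta,\alpha)}(w-x^j_\alpha).
\]
Patching gives $y\in L(G)$, and by \eqref{tail} its class lies in all the given $F'$-cosets.

\emph{Property} (F3). Let $(G_j)_{j<\kappa}$ have nonzero finite intersections. For $\xi<\kappa$, property (F3) for $F$ provides a nonzero element of $\bigcap_{j\leq\xi}F(G_j)$. Let $u_\xi\in\wh G$ be its image under the embedding of the $\xi$-th coordinate. Put
\[
C_\alpha=\big\{w\in e_\alpha\wh G: e_{\{\xi\}}w=u_\xi\text{ for }\xi<\alpha,\ \ e_{\geq j}w\in\wh{G_j}\text{ for }j<\kappa\big\}.
\]
The conditions with $j\geq\alpha$ hold automatically, and any finitely many conditions are satisfied by a finite sum of elements $u_\xi$. So $C_\alpha\neq\emptyset$ by (F2), and \eqref{patch} is immediate. Patching gives $y\in L(G)$, whose class lies in every $F'(G_j)$ by \eqref{tail}. This class is nonzero, because $y_{\xi+1}-y_\xi=u_\xi\neq0$ for all $\xi$.

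\emph{Property} (F4). Let $P$ and $E$ satisfy the hypothesis of (F4). Call a module $N$ \emph{$P$-acyclic} if $\Hom_R(P,N)$ is exact. If two terms of a short exact sequence are $P$-acyclic, so is the third. By (F4) for $F$, applied to $E^{(\kappa)}$, the module $\wh E$ and its summands $A_\alpha=e_\alpha\wh E$ are $P$-acyclic. For $\alpha\leq\kappa$ put $\bar A_\alpha=\varprojlim_{\beta<\alpha}A_\beta$, so that $\bar A_0=0$ and $\bar A_\kappa=L(E)$. For $\alpha<\kappa$ the map $A_\alpha\to\bar A_\alpha$ is surjective by (F2). Let $K_\alpha$ be its kernel.

We show by induction on $\alpha\leq\kappa$ that $\bar A_\alpha$ is $P$-acyclic. By the induction hypothesis, $K_\beta$ is $P$-acyclic for $\beta<\alpha$. Let $f=(f_\beta)_{\beta<\alpha}:P_i\to\bar A_\alpha$ satisfy $fd_{i+1}=0$. We construct compatible maps $g_\beta:P_{i-1}\to A_\beta$ with $g_\beta d_i=f_\beta$ by recursion. The maps preceding $g_\beta$ define a map $P_{i-1}\to\bar A_\beta$, which lifts to $g':P_{i-1}\to A_\beta$. Then $f_\beta-g'd_i$ is a cocycle with values in $K_\beta$, so it equals $hd_i$ for some $h:P_{i-1}\to K_\beta$. Put $g_\beta=g'+h$. The family $(g_\beta)$ exhibits $f$ as a coboundary.

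Thus $L(E)$ is $P$-acyclic, and hence so is $F'(E)=L(E)/\wh E$.
\end{proof}

Write $E^+=\Hom_\ZZ(E,\QZ)$. In the next proposition, $P$ need not be exact and $E$ may have any cardinality. Both points are needed for triangular matrix rings.

\begin{prop}\label{prop:tensor}
Let $|R|<\aleph_\omega$, let $P$ be a complex of projective $R$-modules, and let $E$ be an $R$-module. If $\Hom_R(P,E^{(I)})$ is exact for all sets $I$, then $E^+\otimes_RP$ is exact.
\end{prop}

\begin{proof}
After adding a contractible complex, we may assume that each $P_i$ is free, with basis $B_i$. It suffices to prove exactness in degree $0$. Choose $n$ with $|R|\leq\aleph_n$, let $F$ be an $\aleph_{n+1}$-good functor, and put $N=F(E)$.

For a module $X$, a \emph{pp-subgroup} of $X^m$ is one of the form
\[
\phi(X)=\{x\in X^m: ax+by=0\text{ for some }y\in X^l\},
\]
where $a$ and $b$ are finite matrices over $R$. There are at most $\aleph_n$ choices for $\phi$. Since $F$ is additive and exact, $\phi(N)=F(\phi(E))$.

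A family of cosets of pp-subgroups of $N$ with the finite intersection property contains at most one coset of each subgroup. So it has at most $\aleph_n$ members, and a common element by (F2). It follows that $N$ is algebraically compact: every finitely solvable system of linear equations with constants in $N$ is solvable. Indeed, the values of one unknown for which a given finite subsystem is solvable form a coset of a pp-subgroup. Hence we can well-order the unknowns and assign their values in turn, preserving finite solvability.

Let $z=\sum_{k=1}^m\chi_k\otimes b_k$ be a cycle of $E^+\otimes_RP_0$, with distinct $b_k\in B_0$. For $f:P_0\to X$ put $\rho(f)=(f(b_k))_k\in X^m$. For finite $s\subseteq B_1$ define
\begin{align*}
C_s(X)&=\{\rho(f): f\in\Hom_R(P_0,X),\ f(d_1c)=0\text{ for all }c\in s\},\\
D(X)&=\{\rho(gd_0): g\in\Hom_R(P_{-1},X)\}.
\end{align*}
Each definition involves only finitely many basis elements, so these are pp-subgroups. Moreover, $D\subseteq C_{s\cup t}\subseteq C_s\cap C_t$.

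We claim that $C_s(E)=D(E)$ for some $s$. Otherwise the subgroups $C_s(E)/D(E)$ of $E^m/D(E)$, of which there are at most $\aleph_n$, have nonzero finite intersections. By (F3) and the exactness of $F$, there is then an element $x\in\bigcap_sC_s(N)$ outside $D(N)$. The system
\[
f(b_k)=x_k\quad(1\leq k\leq m),\qquad f(d_1c)=0\quad(c\in B_1),
\]
in the unknowns $f(b)$, $b\in B_0$, is finitely solvable in $N$. So it has a solution $f:P_0\to N$. By (F4) the cocycle $f$ is a coboundary, whence $x\in D(N)$. This contradiction proves the claim.

Fix such an $s$, and view $\chi=(\chi_k)$ as a character of $E^m$. Since $z$ is a cycle, $\chi$ vanishes on $D(E)=C_s(E)$. Thus $\chi\rho$ vanishes on the kernel of
\[
\delta:\Hom_R(P_0,E)\to E^s,\qquad f\mapsto(f(d_1c))_{c\in s}.
\]
As $\QZ$ is injective, $\chi\rho=\eta\delta$ for a character $\eta=(\eta_c)$ of $E^s$. This says that $z-\sum_{c\in s}\eta_c\otimes d_1c$ pairs to zero with every $f:P_0\to E$. Since $P_0$ is free, this element is zero. So $z$ is a boundary.
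\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $P$ be totally acyclic. By Proposition \ref{prop:tensor}, $(R^{(I)})^+\otimes_RP$ is exact for every set $I$. Each injective right $R$-module is a direct summand of some $(R^{(I)})^+\cong(R^+)^I$. Hence $\GP(R)\subseteq\PGF(R)$, and Lemma \ref{lem:SS} gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
In case (a), Theorem \ref{small} applies to all three rings. Assume (b) or (c). Theorem \ref{small} still applies to $R$. In case (b), dimension shifting shows that every exact complex of projective $S$-modules remains exact on tensoring with injective right modules. So $\GP(S)=\PGF(S)$ in both cases. By Lemma \ref{lem:SS}, it remains to show that $\GP(\Lambda)\subseteq\PGF(\Lambda)$.

Let $X$ be a totally acyclic complex over $\Lambda$, with terms $\ob{A_i}{Q_i}_{\varphi_i}$. By the description of projective $\Lambda$-modules (see \cite[Lemma 2.6]{HZ}), $\varphi_i$ is monic, and $Q_i$ and $P_i=\coker\varphi_i$ are projective over $S$ and $R$, respectively. They form complexes $Q$ and $P$, and $Q$ is exact. For any $\Lambda$-module $\ob AB$, the sequence $0\to\ob A0\to\ob AB\to\ob0B\to0$ yields an exact sequence of complexes
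\begin{equation}\label{hom}
0\to\Hom_R(P,A)\to\Hom_\Lambda\big(X,\ob AB\big)\to\Hom_S(Q,B)\to0 .
\end{equation}
Apply this to the projective modules $\ob{R^{(I)}}{0}$ and $\ob{M^{(I)}}{S^{(I)}}$. We find that $\Hom_R(P,R^{(I)})$ is exact, and that $\Hom_R(P,M^{(I)})$ is exact if and only if $\Hom_S(Q,S^{(I)})$ is.

In case (b), the cycles of $Q$ lie in $\PGF(S)\subseteq\GP(S)$, so $\Hom_S(Q,S^{(I)})$ is exact. In case (c), $M^{(I)}$ has a finite projective resolution, so $\Hom_R(P,M^{(I)})$ is exact. In either case both complexes are exact for all $I$. In particular $Q$ is totally acyclic. Its cycles therefore lie in $\PGF(S)$, and $J\otimes_SQ$ is exact for every injective right $S$-module $J$.

Now write $\Lambda^{(I)}=\ob AB$, with $A=(R\oplus M)^{(I)}$ and $B=S^{(I)}$. The complex $A^+\otimes_RP$ is exact by Proposition \ref{prop:tensor}, and $B^+\otimes_SQ$ is exact because $B^+$ is injective. So their character duals $\Hom_R(P,A^{++})$ and $\Hom_S(Q,B^{++})$ are exact. The module $(\Lambda^{(I)})^{++}$ has components $A^{++}$ and $B^{++}$. By \eqref{hom}, the complex
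\[
\Hom_\Lambda\big(X,(\Lambda^{(I)})^{++}\big)\cong\big((\Lambda^{(I)})^+\otimes_\Lambda X\big)^+
\]
is exact. As $I$ is arbitrary, $J\otimes_\Lambda X$ is exact for all injective right $\Lambda$-modules $J$. Thus the cycles of $X$ lie in $\PGF(\Lambda)$.
\end{proof}

We finish with the limits of these results. The next example follows the construction of C.~Zhang \cite{Z1}. We give the details only to keep track of the cardinality.

\begin{exa}\label{exa:sharp}
Let $k=\mathbb F_3$, and let $G$ be an elementary abelian $2$-group of order $\aleph_\omega$. Choose subgroups $G_n=G_{n-1}\times H_n$ of order $\aleph_n$, starting from a countably infinite $G_0$. We claim that $H^i(G_n,V)=0$ for $i\leq n$ and every free $kG_n$-module $V$. This is clear for $n=0$. For $n>0$, induction and the Hochschild--Serre spectral sequence reduce the claim to $H^n(G_{n-1},V)^{H_n}=0$. Write $V=\bigoplus_{h\in H_n}hV'$ with $V'$ free over $kG_{n-1}$. A cocycle takes at most $\aleph_{n-1}$ values, so these lie in $\bigoplus_{h\in H'}hV'$ for a proper subgroup $H'$ of $H_n$. Its translate by an element of $H_n\setminus H'$ has values in a complementary summand. Hence an invariant class is zero, as claimed. By the same spectral sequence, $H^i(G,V)=0$ for all $i$ and all free $kG$-modules $V$.

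Let $Q$ be a free resolution of $k$ over $kG$. Let $\Gamma=k[x,y]/(x,y)^2$, and let $P$ be the complex whose terms are all free over $\Gamma$ on $b_0,b_1,\dots$, with $d(b_{2i})=xb_i$ and $d(b_{2i+1})=yb_i$. Then $P$ is exact. The ring $R=\Gamma\otimes_kkG$ has cardinality $\aleph_\omega$. The exact complex $P\otimes_kQ$ is totally acyclic over $R$, since
\[
\Hom_R(P\otimes_kQ,R^{(I)})\cong\Hom_\Gamma\big(P,\Gamma\otimes_k\Hom_{kG}(Q,kG^{(I)})\big)
\]
and $\Hom_{kG}(Q,kG^{(I)})$ is contractible over $k$.

Write $(-)^*=\Hom_k(-,k)$. The module $R^*$ is injective, and
\[
R^*\otimes_R(P\otimes_kQ)\cong(\Gamma^*\otimes_\Gamma P)\otimes_k\big((kG)^*\otimes_{kG}Q\big).
\]
The first factor is not exact: if $y^*$ is dual to $y$ in the basis $1,x,y$, then $y^*\otimes b_0$ is a cycle but not a boundary. The second factor has homology $(kG)^*\otimes_{kG}k\neq0$, because $k$ embeds in $(kG)^*$ and is flat over the von Neumann regular ring $kG$. So the tensor product is not exact, and $\GP(R)\neq\PGF(R)$.
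\end{exa}

\begin{rem}\label{rem:open}
Let $S$ be any ring, let $M=\bigoplus_{\mathfrak a}S/\mathfrak a$ with $\mathfrak a$ running over the right ideals, and put $\Lambda=\tri{\ZZ}{M}{S}$. Then every Gorenstein projective $\Lambda$-module is projective. To see this, take $X$, $P$ and $Q$ as in the proof of Theorem \ref{main}(2). The complex $\Hom_\ZZ(P,A)$ is exact for all free abelian groups $A$, hence for all $A$. So $P$ is exact, and therefore contractible. It follows that $M\otimes_SQ$ is exact, so the cycles of $Q$ are flat. An exact complex of projective modules with flat cycles is contractible \cite{Ne}. Thus $X$ is a degreewise split extension of the contractible complexes $\p(0,Q)$ and $\p(P,0)$, and is itself contractible.

In particular, $\GP(\Lambda)$ is special precovering. Consequently, the equivalence in \cite[Corollary 1.2]{HZ} holds for all triangular matrix rings if and only if $\GP(S)$ is special precovering for every ring $S$.
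\end{rem}

\begin{thebibliography}{99}

\bibitem{Be} V. Becerril, \emph{Strongly FP-injective dimensions and Gorenstein projective precovers}, arXiv:2602.00932.

\bibitem{CS} M. Cort\'es-Izurdiaga and J. \v{S}aroch, \emph{The cotorsion pair generated by the Gorenstein projective modules and $\lambda$-pure-injective modules}, arXiv:2104.08602.

\bibitem{Cox} S. Cox, \emph{Maximum deconstructibility in module categories}, J. Pure Appl. Algebra 226 (2022), 106934.

\bibitem{DZ} G. Dai and X. Zhang, \emph{Mittag-Leffler conditions, Gorenstein modules and homological invariants}, arXiv:2608.13898.

\bibitem{ET} P. C. Eklof and J. Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. 33 (2001), 41--51.

\bibitem{EIO} S. Estrada, A. Iacob and S. Odaba\c{s}\i, \emph{Gorenstein flat and projective (pre)covers}, Publ. Math. Debrecen 91 (2017).

\bibitem{FGR} R. M. Fossum, P. A. Griffith and I. Reiten, \emph{Trivial Extensions of Abelian Categories}, Lecture Notes in Math. 456, Springer, 1975.

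\bibitem{FGHT} X. H. Fu, P. A. Guil Asensio, I. Herzog and B. Torrecillas, \emph{Ideal approximation theory}, Adv. Math. 244 (2013), 750--790.

\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, de Gruyter, 2006.

\bibitem{GJ} L. Gruson and C. U. Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, in: Lecture Notes in Math. 867, Springer, 1981, 234--294.

\bibitem{Ho} H. Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra 189 (2004), 167--193.

\bibitem{HZ} J. Hu and H. Zhu, \emph{Special precovering classes in comma categories}, Sci. China Math. 65 (2022); arXiv:1911.03345. Statement numbers refer to the arXiv text.

\bibitem{JL} C. U. Jensen and H. Lenzing, \emph{Model Theoretic Algebra}, Gordon and Breach, 1989.

\bibitem{Mao} L. Mao, \emph{Cotorsion pairs and approximation classes over formal triangular matrix rings}, J. Pure Appl. Algebra 224 (2020), 106271.

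\bibitem{Mi} B. Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. 25 (1973), 233--238.

\bibitem{Ne} A. Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. 174 (2008), 255--308.

\bibitem{Sa} L. Salce, \emph{Cotorsion theories for abelian groups}, Symposia Math. 23 (1979), 11--32.

\bibitem{SS} J. \v{S}aroch and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) 26 (2020), Paper No. 23.

\bibitem{WZ} Q. Wang and H. Zhu, \emph{Intersection of complete cotorsion pairs}, preprint, 2024.

\bibitem{YQ} J. Yang and Y. Qin, \emph{Gluing of cotorsion pairs via recollements of abelian categories}, arXiv:2603.06994.

\bibitem{Z1} C. Zhang, \emph{Commutative coherent rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$}, arXiv:2608.17748.

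\bibitem{Z2} C. Zhang, \emph{Two-sided coherent algebras over any field with $\mathcal{PGF}(R)\subsetneq\mathcal{GP}(R)$}, arXiv:2608.18722.

\bibitem{ZCR} P. Zhang, J. Cui and S. Rong, \emph{Cotorsion pairs and model structures on Morita rings}, arXiv:2208.05684.

\end{thebibliography}

\end{document}
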